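\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp characterization of $\CP^m$]{A sharp characterization of complex projective space by the curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
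We prove that a closed K\"ahler manifold of complex dimension $m\geq 2$ whose curvature operator of the second kind is $\frac{(m+1)(3m-2)}{2}$-positive is biholomorphic to $\CP^m$. The constant is optimal in every dimension, which answers a question of X.~Li. If positivity is relaxed to nonnegativity, the only further examples are flat manifolds and the complex quadric with its symmetric metric.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold with curvature tensor $R_{ijkl}$, where $R_{1212}>0$ on the round sphere. The curvature operator of the second kind at $p\in M$ is the symmetric bilinear form
\begin{equation*}
\mathring{R}(\vp,\psi)=\sum_{i,j,k,l}R_{ijkl}\vp_{il}\psi_{jk}
\end{equation*}
on the space $S^2_0(T_pM)$ of traceless symmetric two-tensors. Write $\lambda_1\leq\lambda_2\leq\cdots$ for its eigenvalues. Given a real number $1\leq\alpha\leq\dim S^2_0(T_pM)$, one calls $\mathring R$ \emph{$\alpha$-positive} if
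\begin{equation*}
\lambda_1+\cdots+\lambda_{\lfloor\alpha\rfloor}+(\alpha-\lfloor\alpha\rfloor)\lambda_{\lfloor\alpha\rfloor+1}>0
\end{equation*}
at every point, and \emph{$\alpha$-nonnegative} if the weak inequality holds. These conditions become weaker as $\alpha$ grows. All manifolds in this paper are connected.

Interest in such conditions goes back to a conjecture of Nishikawa \cite{Nishikawa86}. It was settled by Cao, Gursky and Tran \cite{CGT}, Li \cite{LiNonneg}, and Nienhaus, Petersen and Wink \cite{NPW}, whose combined work shows that three-nonnegativity of $\mathring R$ forces a closed non-flat manifold to be diffeomorphic to a spherical space form; see \cite{CW} for a recent improvement. In the K\"ahler setting the model space is $\CP^m$. Li proved in \cite{LiSurf} that six-positivity of $\mathring R$ characterizes $\CP^2$ among closed K\"ahler surfaces, and he later extended this to all dimensions.

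\begin{theorem}[{\cite[Theorem 1.6]{LiKahler}}]\label{thm Li}
Let $\alpha_m=\frac{3m^3-m+2}{2m}$. If a closed K\"ahler manifold of complex dimension $m\geq2$ has $\alpha_m$-positive $\mathring R$, then it is biholomorphic to $\CP^m$.
\end{theorem}

Li asked for the largest constant $C_m$ that can replace $\alpha_m$ \cite[Question 1.7]{LiKahler}. From the example $\CP^{m-1}\times\CP^1$ he obtained
\begin{equation*}
\alpha_m\leq C_m\leq\beta_m:=\frac{3m^3+2m^2-3m-2}{2m}.
\end{equation*}
These bounds agree only for $m=2$, and to our knowledge neither has been improved. We show that $C_m$ is their midpoint,
\begin{equation*}
\kappa_m:=\frac{(m+1)(3m-2)}{2}.
\end{equation*}
Thus $C_2=6$, $C_3=14$, $C_4=25$, and so on.

\begin{theorem}\label{thm main}
Let $(M,g)$ be a closed K\"ahler manifold of complex dimension $m\geq2$. If $\mathring R$ is $\kappa_m$-positive, then $M$ is biholomorphic to $\CP^m$.
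\end{theorem}

No larger constant works. Indeed, on the quadric $Q^m\subset\CP^{m+1}$ with its symmetric metric, $\mathring R$ is $\alpha$-positive for every $\alpha>\kappa_m$ (Example \ref{ex quadric}). The quadric is also the only non-flat borderline case.

\begin{theorem}\label{thm rigidity}
Let $(M,g)$ be a closed K\"ahler manifold of complex dimension $m\geq2$. If $\mathring R$ is $\kappa_m$-nonnegative, then
\begin{enumerate}
\item $M$ is flat, or
\item $M$ is biholomorphic to $\CP^m$, or
\item $M$ is isometric, up to scaling, to $Q^m$ with its symmetric metric.
\end{enumerate}
\end{theorem}

Since $Q^2=\mathbb S^2\times\mathbb S^2$, the case $m=2$ of these two theorems is contained in \cite[Theorems 1.3 and 1.4]{LiSurf}.

Theorem \ref{thm Li} is proved by showing pointwise that the orthogonal bisectional curvature is positive. For $m\geq3$ that route is closed, because a $\kappa_m$-positive curvature tensor can have negative orthogonal bisectional curvatures (Example \ref{ex OB}). We work instead with the Calabi curvature operator $\cC$, introduced in \cite{CV}, which is the action of the curvature tensor on $S^2T^{1,0}M$. Let $\|\cdot\|_1$ denote the sum of the absolute values of the eigenvalues of a self-adjoint operator.

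\begin{proposition}\label{prop pinching}
If a K\"ahler manifold of complex dimension $m\geq2$ has $\kappa_m$-nonnegative $\mathring R$, then at every point
\begin{equation}\label{eq pinching}
\min_{t\in\R}\|\cC-t\id\|_1\leq\frac1m\tr\cC.
\end{equation}
\end{proposition}

For $m\geq 3$, Theorems \ref{thm main} and \ref{thm rigidity} therefore reduce to the following more general statement.

\begin{theorem}\label{thm Calabi}
A closed K\"ahler manifold of complex dimension $m\geq3$ that satisfies \eqref{eq pinching} at every point is flat, biholomorphic to $\CP^m$, or isometric up to scaling to $Q^m$.
\end{theorem}

The closest earlier result on $\cC$ is due to Broder, Nienhaus, Petersen, Stanfield and Wink \cite{BNPSW}. They proved that a closed K\"ahler manifold with $\frac m2$-positive $\cC$ has the rational cohomology of $\CP^m$, and they identified the quadric as the borderline case for that condition. A characterization of $\CP^m$ in terms of $\cC$ among K\"ahler--Einstein manifolds is given in \cite{ELNPSW}.

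Our proof starts from \cite{BNPSW}. Rational cohomology does not distinguish $\CP^m$ even from an odd-dimensional quadric, but it allows us to assume that $M$ is Fano and that $2\ch_2(M)=\theta c_1(M)^2$ for a number $\theta$. We first show that $\theta\geq\frac{m-2}{m^2}$, with equality only for the symmetric quadric. As in the solution of the Frankel conjecture by Mori \cite{Mori} and Siu and Yau \cite{SY}, we then turn to rational curves. The minimal rational curves through a general point sweep out a subvariety, and we estimate the degree of its normal sheaf in two ways. A Chern class formula from \cite{Druel, AC} turns the bound on $\theta$ into an upper bound, while integrating the curvature over the subvariety gives a lower bound. Together with an integrality argument, these bounds force the subvariety to be all of $M$. Then $M\cong\CP^m$ by a theorem of Cho, Miyaoka and Shepherd-Barron \cite{CMSB}.

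Section 2 relates $\mathring R$ to $\cC$ and contains the two examples. Proposition \ref{prop pinching} and the pointwise consequences of \eqref{eq pinching} are proved in Section 3, and the bound on $\theta$ in Section 4. Section 5 prepares the material on rational curves, and Section 6 completes the proofs of Theorems \ref{thm Calabi}, \ref{thm rigidity} and \ref{thm main}.

\section{The curvature operator of the second kind}

Let $(V,g,J)$ be a Euclidean space of dimension $2m\geq4$ with an orthogonal complex structure. Let $R$ be an algebraic K\"ahler curvature tensor on $V$, extended complex multilinearly. We write $X\odot Y=X\otimes Y+Y\otimes X$ and use the tensor norm on two-tensors. For a unitary basis $\{Z_a\}$ of $V^{1,0}$, set
\begin{equation*}
R_{a\bar bc\bar d}=R(Z_a,\bar Z_b,\bar Z_d,Z_c),\qquad R_{a\bar b}=\sum_cR_{a\bar bc\bar c},\qquad s=\sum_aR_{a\bar a}.
\end{equation*}
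Then $R_{a\bar bc\bar d}$ is symmetric in $a,c$ and in $b,d$, the number $R_{a\bar aa\bar a}$ is a holomorphic sectional curvature, and $s$ is half of the scalar curvature. We put $|\Ric|^2=\sum|R_{a\bar b}|^2$ and
\begin{equation*}
D=\dim_{\mathbb C}S^2V^{1,0}=\frac{m(m+1)}2,\qquad\text{so that}\qquad\kappa_m=m^2-1+D.
\end{equation*}

The Calabi curvature operator is the self-adjoint operator on $S^2V^{1,0}$ given by
\begin{equation*}
\langle\cC\xi,\xi\rangle=\sum R_{a\bar bc\bar d}\,\xi_{ac}\overline{\xi_{bd}},\qquad\xi=\sum\xi_{ac}Z_a\otimes Z_c.
\end{equation*}
We denote its eigenvalues by $\sigma_1\leq\cdots\leq\sigma_D$. The tensors $Z_a\otimes Z_a$ and $\frac1{\sqrt2}Z_a\odot Z_c$, $a<c$, form a unitary basis of $S^2V^{1,0}$, which we call \emph{standard}. The corresponding diagonal entries of $\cC$ are
\begin{equation}\label{eq diagonal}
R_{a\bar aa\bar a}\qquad\text{and}\qquad2R_{a\bar ac\bar c}.
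\end{equation}
In particular $\tr\cC=s$. Note also that $\tr\cC^2=\sum|R_{a\bar bc\bar d}|^2$.

The following decomposition is known; compare \cite[Section 4]{LiKahler}. We include the computation to fix the normalizations.

\begin{lemma}\label{lem split}
There is a splitting $S^2_0(V)=E^+\oplus E^-$, orthogonal for both the metric and $\mathring R$, with the following properties.
\begin{enumerate}
\item $\dim E^+=2D$, and the eigenvalues of $\mathring R$ on $E^+$ are $\sigma_1,\sigma_1,\dots,\sigma_D,\sigma_D$.
\item $\dim E^-=m^2-1$, and the trace of $\mathring R$ on $E^-$ is $-\frac{m-1}ms$.
\end{enumerate}
Consequently $\tr\mathring R=\frac{m+1}ms$ and $\dim S^2_0(V)=\kappa_m+D$.
\end{lemma}

\begin{proof}
For $\xi\in S^2V^{1,0}$ and a Hermitian matrix $h$, define real symmetric two-tensors
\begin{equation*}
\vp_\xi=\tfrac1{\sqrt2}(\xi+\bar\xi),\qquad\psi_h=\tfrac1{\sqrt2}\sum h_{ab}Z_a\odot\bar Z_b.
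\end{equation*}
Both assignments preserve norms. Let $E^+$ consist of all $\vp_\xi$, and $E^-$ of all $\psi_h$ with $\tr h=0$. These are the two eigenspaces of $J\otimes J$ on $S^2_0(V)$. They are orthogonal in both senses because $g$ and $R$ are $J$-invariant. Since $R(Z_a,Z_b,\cdot,\cdot)=0$, the definition of $\mathring R$ gives
\begin{equation}\label{eq blocks}
\mathring R(\vp_\xi,\vp_\xi)=\langle\cC\xi,\xi\rangle,\qquad
\mathring R(\psi_h,\psi_h)=-\sum R_{a\bar bc\bar d}\,h_{ab}h_{cd}.
\end{equation}
The first identity proves (1). On the space of all Hermitian matrices, the last quadratic form has trace $-\sum R_{a\bar bb\bar a}=-s$, and its value at $\id/\sqrt m$ is $-s/m$. This proves (2).
\end{proof}

\begin{example}\label{ex quadric}
After scaling, the curvature tensor of $Q^m$ in a suitable unitary basis is
\begin{equation}\label{eq quadric}
R_{a\bar bc\bar d}=\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb}-\delta_{ac}\delta_{bd};
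\end{equation}
see for instance \cite[Section 2]{ELNPSW}. Here $s=m^2$, $\sigma_1=2-m$ and $\sigma_2=\cdots=\sigma_D=2$. By \eqref{eq blocks}, the eigenvalues of $\mathring R$ on $E^-$ are $0$ (for real $h$) and $-2$ (for imaginary $h$). Hence the $D$ largest eigenvalues of $\mathring R$ all equal $2$. As $\tr\mathring R=m(m+1)=2D$, the other $\kappa_m$ eigenvalues add up to zero. So $\mathring R$ is $\kappa_m$-nonnegative, is not $\kappa_m$-positive, and is $\alpha$-positive for every $\alpha>\kappa_m$.
\end{example}

\begin{example}\label{ex OB}
Let $m\geq3$ and $\xi=\frac1{\sqrt2}Z_1\odot Z_2$, and consider
\begin{equation*}
R_{a\bar bc\bar d}=\tfrac12(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb})-\tfrac54\xi_{ac}\xi_{bd}.
\end{equation*}
Then $\sigma_1=-\frac14$ and $\sigma_2=\cdots=\sigma_D=1$, while \eqref{eq blocks} gives $\mathring R\leq-\frac12+\frac58$ on $E^-$. The $\kappa_m$ smallest eigenvalues of $\mathring R$ therefore add up to
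\begin{equation*}
\tfrac{m+1}m\left(D-\tfrac54\right)-D=\tfrac{m+1}m\left(\tfrac m2-\tfrac54\right)>0.
\end{equation*}
However, $R_{1\bar12\bar2}=-\frac18$.
\end{example}

\section{$\kappa_m$-nonnegativity}

This section is purely algebraic. Define
\begin{equation*}
\mu=\sigma_{\lceil D/2\rceil},\qquad P=\sum_{\sigma_i>\mu}(\sigma_i-\mu),\qquad N=\sum_{\sigma_i<\mu}(\mu-\sigma_i).
\end{equation*}
On a K\"ahler manifold, $\mu$ is a continuous function. Since $\mu$ is a median of the eigenvalues, the minimum in \eqref{eq pinching} is attained at $t=\mu$ and equals $P+N$. Moreover $s=D\mu+P-N$. Hence \eqref{eq pinching} says that $m(P+N)\leq s$, or equivalently
\begin{equation}\label{eq PN}
(m-1)P+(m+1)N\leq D\mu.
\end{equation}
In particular, \eqref{eq pinching} implies that $\mu\geq0$ and $s\geq0$, and that both are positive unless $R=0$.

\begin{proof}[Proof of Proposition \ref{prop pinching}]
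By Lemma \ref{lem split}, the $D$ smallest eigenvalues of $\mathring R$ on $E^+$ are at most $\mu$, and the other $D$ are at least $\mu$. The sum of the $D$ smallest is thus $D\mu-2N=s-(P+N)$. The corresponding eigenvectors and $E^-$ span a subspace of dimension $\kappa_m$. The trace of $\mathring R$ on this subspace is nonnegative by hypothesis, so
\begin{equation*}
0\leq s-(P+N)-\frac{m-1}ms=\frac sm-(P+N).\qedhere
\end{equation*}
\end{proof}

Our linear estimates all come from the next lemma, which is in the spirit of the weight principle of \cite{NPW}.

\begin{lemma}\label{lem weights}
Assume \eqref{eq pinching}. Let $\{\xi_i\}$ be a unitary basis of $S^2V^{1,0}$, and let $w_i\in[-w_-,w_+]$ with $w_\pm\geq0$. Then
\begin{equation*}
\sum_iw_i\langle\cC\xi_i,\xi_i\rangle\geq\mu\left(\sum_iw_i-\max\left\{\frac m2w_+,\frac D{m-1}w_-\right\}\right).
\end{equation*}
In particular, $\cC$ is $\frac m2$-nonnegative.
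\end{lemma}

\begin{proof}
Write $\cC=\mu\id+\cC_+-\cC_-$, where $\cC_\pm\geq0$, $\tr\cC_+=P$ and $\tr\cC_-=N$. The left-hand side is at least $\mu\sum w_i-w_-P-w_+N$. By \eqref{eq PN},
\begin{equation*}
w_-P+w_+N\leq D\mu\max\left\{\frac{w_+}{m+1},\frac{w_-}{m-1}\right\}.
\end{equation*}
For the last assertion, take weights in $[0,1]$ with sum $\frac m2$.
\end{proof}

For subspaces $W,W'\subset V^{1,0}$ with unitary bases $\{X_a\}$ and $\{Y_c\}$, let
\begin{equation*}
B(W,W')=\sum_{a,c}R(X_a,\bar X_a,\bar Y_c,Y_c).
\end{equation*}
The trace of the Ricci tensor on $W$ is then $\Ric(W):=B(W,W)+B(W,W^\perp)$.

\begin{lemma}\label{lem B}
Assume \eqref{eq pinching}, and let $W\subset V^{1,0}$ have dimension $k$ and codimension $q$.
\begin{enumerate}
\item If $W'\subset W^\perp$, then $B(W,W')\geq\frac\mu2\left(k\dim W'-\frac m2\right)$.
\item The inequality
\begin{equation*}
B(W,W^\perp)\geq\frac{\rho q}{m+1}\Ric(W)
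\end{equation*}
holds with $\rho=\frac23$ if $k\geq3$ and $q\geq3$, and with $\rho=\frac35$ if $k=2$ and $q\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem weights} to a standard basis adapted to the subspaces and use \eqref{eq diagonal}. For (1), there are $k\dim W'$ weights equal to $\frac12$, and the others vanish.

For (2), put $t=\frac{\rho q}{m+1}\in(0,1)$. The quantity $(1-t)B(W,W^\perp)-tB(W,W)$ corresponds to $kq$ weights $\frac{1-t}2$ and $\frac{k(k+1)}2$ weights $-t$. Their sum is
\begin{equation*}
\frac k2\big(q-t(m+1)\big)=\frac{(1-\rho)kq}2.
\end{equation*}
Taking $w_+=\frac12$ and $w_-=t$, we see that this quantity is nonnegative provided that
\begin{equation*}
(1-\rho)kq\geq\frac{k+q}2\qquad\text{and}\qquad(1-\rho)k\geq\frac{\rho m}{m-1}.
\end{equation*}
For $\rho=\frac23$ these conditions read $\frac1k+\frac1q\leq\frac23$ and $k\geq\frac{2m}{m-1}$. For $\rho=\frac35$ and $k=2$ they read $3q\geq10$ and $m\geq4$. They hold in the stated ranges.
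\end{proof}

We also need one quadratic estimate.

\begin{lemma}\label{lem norm}
Assume \eqref{eq pinching}. Then
\begin{equation*}
\tr\cC^2\leq\frac{3m-2}{m^3}s^2.
\end{equation*}
If equality holds and $R\neq0$, then $\cC=\mu(\id+t\Pi)$, where $\Pi$ is an orthogonal projection of rank one and $t\in\{-\frac m2,\frac D{m-1}\}$.
\end{lemma}

\begin{proof}
With $x_i=\sigma_i-\mu$ we have
\begin{align*}
\tr\cC^2-\frac{s^2}D&=\left(1-\frac1D\right)\sum_ix_i^2-\frac2D\sum_{i<j}x_ix_j\\
&\leq\left(1-\frac1D\right)\Big(\sum_i|x_i|\Big)^2\leq\left(1-\frac1D\right)\frac{s^2}{m^2},
\end{align*}
and $\frac1D+\left(1-\frac1D\right)\frac1{m^2}=\frac{3m-2}{m^3}$. Since $D\geq3$, the first inequality is an equality only if at most one $x_i$ is nonzero. The second is an equality only if \eqref{eq PN} is, and this leaves the two stated values of $t$.
\end{proof}

\section{Rigidity of $Q^m$}

In this section we bound the second Chern character from below. We use the following part of \cite[Theorem B]{BNPSW}.

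\begin{theorem}[\cite{BNPSW}]\label{thm BNPSW}
Let $M$ be a closed K\"ahler manifold of complex dimension $m$ with irreducible holonomy and $\frac m2$-nonnegative Calabi curvature operator. Then $M$ has the rational cohomology of $\CP^m$, or $M$ is isometric up to scaling to the symmetric quadric $Q^m$.
\end{theorem}

\begin{proposition}\label{prop theta}
Let $M$ be a closed non-flat K\"ahler manifold of complex dimension $m\geq3$ that satisfies \eqref{eq pinching} everywhere and is not isometric, up to scaling, to $Q^m$. Then $M$ is a Fano manifold with $b_2(M)=1$, and in $H^4(M,\R)$ we have
\begin{equation*}
2\ch_2(M)=\theta\,c_1(M)^2\qquad\text{for some}\qquad\theta>\frac{m-2}{m^2}.
\end{equation*}
\end{proposition}

\begin{proof}
Choose a point where $R\neq0$, so that $\mu>0$. For every nonzero proper subspace $W$ at this point, Lemma \ref{lem B}(1) gives
\begin{equation*}
B(W,W^\perp)\geq\frac\mu2\left(m-1-\frac m2\right)>0.
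\end{equation*}
Thus the universal cover of $M$ is not a K\"ahler product, and the holonomy is irreducible by the de Rham decomposition theorem. Lemma \ref{lem weights} and Theorem \ref{thm BNPSW} now give $b_2(M)=b_4(M)=1$. Since $\int_Ms>0$, the class $c_1(M)$ is a positive multiple of the K\"ahler class $[\omega]$. Hence $M$ is Fano, and $2\ch_2(M)=\theta c_1(M)^2$ for some $\theta\in\R$.

By the Chern--Weil formulas, $c_1(M)^2[\omega]^{m-2}$ and $2\ch_2(M)[\omega]^{m-2}$ are equal, up to the same positive factor, to
\begin{equation*}
I=\int_M\left(s^2-|\Ric|^2\right)\qquad\text{and}\qquad\int_M\left(|\Ric|^2-\tr\cC^2\right),
\end{equation*}
respectively. In particular $I>0$. With $\theta_0=\frac{m-2}{m^2}$, we obtain
\begin{equation*}
(\theta-\theta_0)I=(1+\theta_0)\int_M\left(|\Ric|^2-\frac{s^2}m\right)+\int_M\left(\frac{3m-2}{m^3}s^2-\tr\cC^2\right).
\end{equation*}
Both integrands are nonnegative, the second by Lemma \ref{lem norm}. Hence $\theta\geq\theta_0$.

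Suppose that $\theta=\theta_0$. Then $g$ is Einstein, $s$ is a positive constant, and at each point $\cC=\mu(\id+t\Pi)$ as in Lemma \ref{lem norm}. The function $t=s/\mu-D$ is continuous and takes at most two values, so $t$ and $\mu$ are constant.

If $t>0$, then $\cC>0$, so the bisectional curvature is positive. A closed K\"ahler--Einstein manifold with positive bisectional curvature has constant holomorphic sectional curvature \cite{GK}. Then $\cC$ is a multiple of the identity, a contradiction.

Hence $t=-\frac m2$. By the Takagi factorization, the image of $\Pi$ is spanned by $\sum r_aZ_a\otimes Z_a$ for some unitary basis, where $r_a\geq0$ and $\sum r_a^2=1$. In this basis $R_{a\bar a}=\frac\mu2(m+1-mr_a^2)$, so the Einstein condition forces $r_a^2=\frac1m$ for all $a$. After scaling $g$ so that $\mu=2$, the curvature tensor has the form \eqref{eq quadric} at every point.

We conclude with an argument of Tricerri and Vanhecke \cite{TV}. Every Einstein metric satisfies $\frac12\Delta|R|^2=|\nabla R|^2+F(R)$ for a universal $O(2m)$-invariant cubic polynomial $F$. Applying this to $Q^m$ shows that $F$ vanishes on the tensor \eqref{eq quadric}. As $|R|$ is constant on $M$, it follows that $\nabla R=0$. Fano manifolds are simply connected, so $M$ is a simply connected symmetric space with the curvature tensor of $Q^m$. By Cartan's theorem it is isometric to $Q^m$, contrary to our assumption.
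\end{proof}

\section{Minimal rational curves}

We first record an integrated form of the principle that curvature increases in quotient bundles. It is stated for maps because the subvarieties we need may be singular.

\begin{lemma}\label{lem integral}
Let $(M,\omega)$ be a closed K\"ahler manifold of complex dimension $m$, and let $U$ be a closed complex manifold of dimension $1\leq k<m$. Let $u:U\to M$ be holomorphic and an immersion at some point. Put $\eta=u^*\omega$, and put $W=du(T^{1,0}U)$ wherever $u$ is an immersion. Then
\begin{align}
\int_U\Ric(W)\,\eta^k&=2\pi k\;u^*c_1(M)\cdot[\eta]^{k-1},\label{eq int Ric}\\
\int_UB(W,W^\perp)\,\eta^k&\leq2\pi k\,\big(u^*c_1(M)-c_1(U)\big)\cdot[\eta]^{k-1}.\label{eq int normal}
\end{align}
If $\nu$ is a nonzero holomorphic section of $u^*\Omega^1_M$ that annihilates $W$, then
\begin{equation}\label{eq int conormal}
\int_UB\big(W,(\ker\nu)^\perp\big)\,\eta^k\leq0.
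\end{equation}
\end{lemma}

\begin{proof}
The integrands are bounded and are defined outside a proper analytic subset. Where $u$ is an immersion, every $(1,1)$-form $\beta$ satisfies $k\,\beta\wedge\eta^{k-1}=(\tr_\eta\beta)\eta^k$. Applying this to the pullback of the Ricci form gives \eqref{eq int Ric}.

Let $A$ be a Hermitian holomorphic line bundle on $U$. Let $\Phi$ be a nonzero holomorphic section of $A\otimes u^*\Omega^p_M$, and denote the Chern curvature of this bundle by $\Theta$. For $\epsilon>0$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\sqrt{-1}\,\partial\bar\partial\log(|\Phi|^2+\epsilon)\geq-\frac{\langle\sqrt{-1}\,\Theta\Phi,\Phi\rangle}{|\Phi|^2+\epsilon}.
\end{equation*}
We wedge with $\eta^{k-1}$ and integrate, using that $\eta$ is closed and semipositive. Letting $\epsilon\to0$, we get by dominated convergence
\begin{equation*}
\int_U\frac{\langle\sqrt{-1}\,\Theta\Phi,\Phi\rangle}{|\Phi|^2}\wedge\eta^{k-1}\geq0.
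\end{equation*}
Suppose that, almost everywhere, $\Phi$ is an element of $A$ times the wedge product of the covectors dual to a unitary basis of a $p$-dimensional subspace $W'$. Then the last inequality becomes
\begin{equation*}
2\pi k\,c_1(A)\cdot[\eta]^{k-1}-\int_UB(W,W')\,\eta^k\geq0.
\end{equation*}
For \eqref{eq int conormal}, take $A$ trivial and $\Phi=\nu$. For \eqref{eq int normal}, take $A=K_U\otimes u^*K_M^{-1}$ and $\Phi=\Lambda^kdu$. This is a section of $K_U\otimes u^*\Lambda^kT_M\cong A\otimes u^*\Omega_M^{m-k}$, and for it $W'=W^\perp$.
\end{proof}

Now let $M$ be a Fano manifold of dimension $m$, and let $x\in M$ be a general point. Let $H$ be an irreducible component, of minimal anticanonical degree, of the normalized space of rational curves through $x$. Denote this degree by $k+1$. Points of $H$ are represented by maps $f:\CP^1\to M$ with $f(o)=x$, where $o\in\CP^1$ is fixed. The following facts are collected in \cite[Sections 1--3]{AC}; see \cite{Kollar} for the general theory.

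\begin{enumerate}
\item[(F1)] $H$ is a projective manifold of dimension $k-1$, where $1\leq k\leq m$. The maps $f$ representing its points form an open subset of the space of maps $(\CP^1,o)\to(M,x)$. Each of them is free, that is, $f^*T_M\cong\bigoplus\cO(a_i)$ with all $a_i\geq0$.
\item[(F2)] If $k=m$, then $M\cong\CP^m$ \cite{CMSB}.
\item[(F3)] Each $f$ is an immersion at $o$, and $f\mapsto df(T_o\CP^1)$ defines a finite morphism $\tau$ from $H$ to the projective space of lines in $T_x^{1,0}M$ \cite{Kebekus}. Hence $L=\tau^*\cO(1)$ is ample.
\item[(F4)] The universal family is a $\CP^1$-bundle $\pi:U\to H$. It has an evaluation map $u:U\to M$ and a section $\Sigma\subset U$ with $u(\Sigma)=\{x\}$. The class $\ell=\Sigma+\pi^*c_1(L)$ satisfies
\begin{equation*}
\ell\cdot\Sigma=0,\qquad u^*c_1(M)=(k+1)\ell,\qquad c_1(T_{U/H})=2\Sigma+\pi^*c_1(L).
\end{equation*}
\item[(F5)] $c_1(H)=\pi_*u^*\ch_2(M)+\frac{k-1}2c_1(L)$.
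\end{enumerate}

Formula (F5) is due to Druel \cite{Druel} and to de Jong and Starr; we quote it in the form given by Araujo and Castravet \cite{AC}. By (F4) we have $\ell^j=\ell\cdot\pi^*c_1(L)^{j-1}$ for $j\geq1$, and so
\begin{equation}\label{eq ell}
\pi_*\ell^2=c_1(L),\qquad\ell^k=c_1(L)^{k-1}>0.
\end{equation}
In particular $u^*c_1(M)^k\neq0$, so $u$ is an immersion at some point.

\begin{lemma}\label{lem section}
If $h^0(H,L)<m$, then $u^*\Omega^1_M$ has a nonzero holomorphic section.
\end{lemma}

\begin{proof}
The linear map $\tau^*:\Omega^1_{M,x}\to H^0(H,L)$ has a nonzero element $\nu_0$ in its kernel. Fix a local coordinate on $\CP^1$ centered at $o$. Then $\nu_0(f'(o))=0$ for every $f$ in the family.

We first show that, for each such $f$, the covector $\nu_0$ extends to a section of $f^*\Omega^1_M$. Let $w$ lie in the fiber at $o$ of $\bigoplus_{a_i>0}\cO(a_i)\subset f^*T_M$. There is a section $v$ of $f^*T_M$ with $v(o)=0$ and $v'(o)=w$. Since $H^1(\CP^1,f^*T_M(-o))=0$, this section is the variation field of a holomorphic family $f_t$ with $f_0=f$ and $f_t(o)=x$. By (F1), we have $\nu_0(f_t'(o))=0$ for small $t$. Differentiating in $t$ gives $\nu_0(w)=0$. Thus $\nu_0$ lies in the fiber at $o$ of the trivial summands of $f^*\Omega^1_M$, and it extends.

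It remains to assemble these extensions. Pushing forward the sequence
\begin{equation*}
0\to u^*\Omega^1_M(-\Sigma)\to u^*\Omega^1_M\to\Omega^1_{M,x}\otimes\cO_\Sigma\to0
\end{equation*}
gives an exact sequence
\begin{equation*}
\pi_*u^*\Omega^1_M\to\Omega^1_{M,x}\otimes\cO_H\xrightarrow{\ \delta\ }R^1\pi_*\big(u^*\Omega^1_M(-\Sigma)\big).
\end{equation*}
Every $f$ is free, so $H^0(\CP^1,f^*\Omega^1_M(-o))=0$, and the dimension of $H^1(\CP^1,f^*\Omega^1_M(-o))$ does not depend on $f$. By Grauert's theorem the last sheaf is a vector bundle with these fibers, and $\delta$ is fiberwise the connecting map on $\CP^1$. By the previous paragraph, $\delta(\nu_0)$ vanishes at every point of $H$. As $\pi_*(u^*\Omega^1_M(-\Sigma))=0$, local lifts of $\nu_0$ are unique, and they glue to a global section of $u^*\Omega^1_M$.
\end{proof}

\section{Characterization of $\CP^m$}

We now combine the results of the last three sections.

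\begin{proof}[Proof of Theorem \ref{thm Calabi}]
Assume that $M$ is neither flat nor isometric, up to scaling, to $Q^m$. By Proposition \ref{prop theta}, $M$ is Fano with $b_2(M)=1$, and $2\ch_2(M)=\theta c_1(M)^2$ with $\theta>\frac{m-2}{m^2}$. We use the notation of (F1)--(F5) and put $q=m-k$. In view of (F2), it suffices to derive a contradiction from $q\geq1$.

Scale the metric so that $c_1(M)=(k+1)[\omega]$. Then $\eta=u^*\omega$ represents $\ell$, and \eqref{eq int Ric} gives
\begin{equation}\label{eq total}
\int_U\Ric(W)\,\eta^k=2\pi k(k+1)\ell^k>0.
\end{equation}
Since $\mu\geq0$, and $R=0$ wherever $\mu=0$, it follows that
\begin{equation}\label{eq mu}
\int_U(\mu\circ u)\,\eta^k>0.
\end{equation}
We have $kq\geq m-1>\frac m2$. Hence Lemma \ref{lem B}(1), \eqref{eq mu} and \eqref{eq int normal} yield
\begin{equation}\label{eq normal}
0<\int_UB(W,W^\perp)\,\eta^k\leq2\pi k\,\big(u^*c_1(M)-c_1(U)\big)\cdot\ell^{k-1}.
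\end{equation}
If $k=1$, then $U=\CP^1$, and both $u^*c_1(M)$ and $c_1(U)$ have degree two. This contradicts \eqref{eq normal}, so $k\geq2$.

Define
\begin{equation*}
c=\frac{k+1}2\big(1-\theta(k+1)\big).
\end{equation*}
By (F5) and \eqref{eq ell},
\begin{equation}\label{eq c1H}
c_1(H)=\frac{\theta(k+1)^2+k-1}2\,c_1(L)=(k-c)\,c_1(L).
\end{equation}
Therefore $c_1(U)=2\Sigma+(k-c+1)\pi^*c_1(L)$ by (F4), and
\begin{equation*}
u^*c_1(M)-c_1(U)=c\,\ell+(k-c-1)\Sigma.
\end{equation*}
As $k\geq2$ and $\ell\cdot\Sigma=0$, inequality \eqref{eq normal} becomes
\begin{equation}\label{eq lower}
0<\int_UB(W,W^\perp)\,\eta^k\leq2\pi k\,c\,\ell^k.
\end{equation}
In particular $c>0$. On the other hand, $\theta>\frac{m-2}{m^2}$ and $k+1=m+1-q$ give
\begin{equation}\label{eq upper}
\frac c{k+1}<\frac{m+2+(m-2)q}{2m^2}.
\end{equation}

We shall also use the following integrality property (compare \cite[Section 4]{AC}):
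\begin{equation}\label{eq integer}
\text{if $c<k/2$, then $c$ is a positive integer.}
\end{equation}
Indeed, in this case \eqref{eq c1H} shows that $H$ is a Fano manifold of dimension $k-1\geq1$. By Mori's theorem \cite{Mori}, it contains a rational curve $\Gamma$ with $c_1(H)\cdot\Gamma\leq k$. Since $k-c>k/2$, the positive integer $L\cdot\Gamma$ equals one. Hence $k-c=c_1(H)\cdot\Gamma$ is an integer.

The following three cases cover all pairs with $k\geq2$ and $q\geq1$.

\smallskip
\emph{Case 1: $k\geq3$ and $q\geq3$, or $k=2$ and $q\geq5$.}
Let $\rho$ be as in Lemma \ref{lem B}(2). Integrating that inequality over $U$ and using \eqref{eq total} and \eqref{eq lower}, we obtain
\begin{equation*}
\frac c{k+1}\geq\frac{\rho q}{m+1}.
\end{equation*}
If $q\geq3$, the right-hand side of \eqref{eq upper} is at most
\begin{equation*}
\frac q{2m^2}\left(\frac{m+2}3+m-2\right)=\frac23\cdot\frac{q(m-1)}{m^2}<\frac23\cdot\frac q{m+1}.
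\end{equation*}
If $q\geq5$, it is at most
\begin{equation*}
\frac q{2m^2}\left(\frac{m+2}5+m-2\right)=\frac35\cdot\frac{q(m-\frac43)}{m^2}<\frac35\cdot\frac q{m+1}.
\end{equation*}
In both ranges we have a contradiction.

\smallskip
\emph{Case 2: $q=1$, or $k=2$ and $2\leq q\leq4$.}
For $q=1$, inequality \eqref{eq upper} reads $c<1$. For $k=2$ and $q=2,3,4$, it reads $c<\frac{15}{16}$, $c<\frac{24}{25}$ and $c<1$, respectively. Thus $c<1\leq k/2$, which contradicts \eqref{eq integer}.

\smallskip
\emph{Case 3: $k\geq3$ and $q=2$.}
Here $m\geq5$, and \eqref{eq upper} gives
\begin{equation*}
c<\frac{(m-1)(3m-2)}{2m^2}<\frac32\leq\frac k2.
\end{equation*}
By \eqref{eq integer} we have $c=1$, so $c_1(H)=(\dim H)\,c_1(L)$. The theorem of Kobayashi and Ochiai \cite{KO} then says that $(H,L)\cong(Q^{k-1},\cO(1))$. In particular $h^0(H,L)=k+1=m-1$, and Lemma \ref{lem section} provides a nonzero holomorphic section $\nu$ of $u^*\Omega^1_M$.

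The projective manifold $U$ is a $\CP^1$-bundle over a quadric, so it is simply connected and has no nonzero holomorphic one-forms. Hence $\nu\circ du=0$, that is, $\nu$ annihilates $W$. Now \eqref{eq int conormal} and Lemma \ref{lem B}(1) give
\begin{equation*}
0\geq\int_UB\big(W,(\ker\nu)^\perp\big)\,\eta^k\geq\frac12\left(k-\frac m2\right)\int_U(\mu\circ u)\,\eta^k.
\end{equation*}
Since $k=m-2>\frac m2$, this contradicts \eqref{eq mu}.

\smallskip
We conclude that $q=0$, and $M$ is biholomorphic to $\CP^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rigidity}]
For $m\geq3$, combine Proposition \ref{prop pinching} with Theorem \ref{thm Calabi}. For $m=2$, \cite[Theorem 1.4]{LiSurf} shows that $M$ is flat, or biholomorphic to $\CP^2$, or covered by the product of two round spheres of equal radius. In the last case $M$ is Fano, hence simply connected, and so it is isometric to $Q^2$ up to scaling.
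\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Flat metrics do not have $\kappa_m$-positive $\mathring R$, and by Example \ref{ex quadric} neither does the symmetric quadric. Only alternative (2) of Theorem \ref{thm rigidity} remains.
\end{proof}

\begin{remark}
Condition \eqref{eq pinching} pinches the Ricci curvature. Indeed, Lemma \ref{lem weights} and \eqref{eq diagonal} give $R_{a\bar a}\geq\frac\mu2$, while \eqref{eq PN} gives $s\leq\frac{mD}{m-1}\mu$. According to a recent preprint of Deng and Ji \cite{DJ}, a complete K\"ahler manifold of complex dimension at least two with $\Ric\geq\epsilon sg\geq0$ for a constant $\epsilon>0$ is compact or Ricci-flat. Granting that result, ``closed'' may be replaced by ``complete'' in Theorems \ref{thm main}, \ref{thm rigidity} and \ref{thm Calabi}.
\end{remark}

\begin{remark}
It is asked in \cite{BNPSW} whether $\frac m2$-positivity of $\cC$ alone forces a closed K\"ahler manifold to be biholomorphic to $\CP^m$. We do not settle that question. Lemmas \ref{lem B}(2) and \ref{lem norm} use the control that \eqref{eq pinching} gives on the large eigenvalues of $\cC$, and $\frac m2$-positivity provides no such control.
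\end{remark}

\begin{thebibliography}{ELNPSW26}

\bibitem[AC12]{AC} C.~Araujo and A.-M.~Castravet, \emph{Polarized minimal families of rational curves and higher Fano manifolds}, Amer. J. Math. \textbf{134} (2012), 87--107; arXiv:0906.5388.

\bibitem[BNPSW25]{BNPSW} K.~Broder, J.~Nienhaus, P.~Petersen, J.~Stanfield and M.~Wink, \emph{Vanishing theorems for Hodge numbers and the Calabi curvature operator}, arXiv:2503.06870.

\bibitem[CV60]{CV} E.~Calabi and E.~Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. (2) \textbf{71} (1960), 472--507.

\bibitem[CGT23]{CGT} X.~Cao, M.~J.~Gursky and H.~Tran, \emph{Curvature of the second kind and a conjecture of Nishikawa}, Comment. Math. Helv. \textbf{98} (2023), 195--216.

\bibitem[CW26]{CW} H.~Cheng and K.~Wang, \emph{Sphere theorems for $\frac{10}{3}$-positive curvature operator of the second kind}, arXiv:2610.26269.

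\bibitem[CMSB02]{CMSB} K.~Cho, Y.~Miyaoka and N.~I.~Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

\bibitem[DJ26]{DJ} Y.~Deng and R.~Ji, \emph{Complete K\"ahler manifolds with pinched Ricci curvature}, arXiv:2610.40419.

\bibitem[Dru06]{Druel} S.~Druel, \emph{Classes de Chern des vari\'et\'es unir\'egl\'ees}, Math. Ann. \textbf{335} (2006), 917--935.

\bibitem[ELNPSW26]{ELNPSW} H.~M.~El-Hasan, X.~Li, J.~Nienhaus, P.~Petersen, J.~Stanfield and M.~Wink, \emph{A characterization of complex projective space via the Calabi curvature operator}, arXiv:2608.23778.

\bibitem[GK67]{GK} S.~I.~Goldberg and S.~Kobayashi, \emph{Holomorphic bisectional curvature}, J. Differential Geom. \textbf{1} (1967), 225--233.

\bibitem[Keb02]{Kebekus} S.~Kebekus, \emph{Families of singular rational curves}, J. Algebraic Geom. \textbf{11} (2002), 245--256.

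\bibitem[KO73]{KO} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[Kol96]{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, Berlin, 1996.

\bibitem[Li23a]{LiSurf} X.~Li, \emph{K\"ahler surfaces with six-positive curvature operator of the second kind}, Proc. Amer. Math. Soc. \textbf{151} (2023), 4909--4922; arXiv:2207.00520.

\bibitem[Li23b]{LiKahler} X.~Li, \emph{K\"ahler manifolds and the curvature operator of the second kind}, Math. Z. \textbf{303} (2023), Paper No. 101; arXiv:2208.14505.

\bibitem[Li24]{LiNonneg} X.~Li, \emph{Manifolds with nonnegative curvature operator of the second kind}, Commun. Contemp. Math. \textbf{26} (2024), Paper No. 2350003.

\bibitem[Mor79]{Mori} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. (2) \textbf{110} (1979), 593--606.

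\bibitem[NPW23]{NPW} J.~Nienhaus, P.~Petersen and M.~Wink, \emph{Betti numbers and the curvature operator of the second kind}, J. Lond. Math. Soc. (2) \textbf{108} (2023), 1642--1668.

\bibitem[Nis86]{Nishikawa86} S.~Nishikawa, \emph{On deformation of Riemannian metrics and manifolds with positive curvature operator}, Lecture Notes in Math. \textbf{1201}, Springer, Berlin, 1986, 202--211.

\bibitem[SY80]{SY} Y.-T.~Siu and S.-T.~Yau, \emph{Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. \textbf{59} (1980), 189--204.

\bibitem[TV86]{TV} F.~Tricerri and L.~Vanhecke, \emph{Vari\'et\'es riemanniennes dont le tenseur de courbure est celui d'un espace sym\'etrique riemannien irr\'eductible}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 233--235.

\end{thebibliography}

\end{document}
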